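# The Wick-ordered pinning model with long-range correlated disorder: above, on and below the Weinrib–Halperin line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the Wick-ordered pinning model with renewal exponent $\alpha$ and disorder covariance $|n|^{2H-2}$, $H>\frac12$. For $\alpha\le\frac12$, its scaling limit was known for Gaussian disorder and $\alpha+2H>2$. We prove it in the whole conjectured range $\alpha+H>1$, also for non-Gaussian linear environments. The associated stochastic heat equation has an $L^1$ solution exactly in this range. For $\alpha+H=1$ we obtain a log-normal limit at every disorder strength. For $\alpha+H<1$ we prove a sharp transition at $\beta_N=b_c(\log N)^{1/2-H}$ and identify $b_c$.

## 1. Setting and results

### 1.1 The model

Fix $\alpha\in(0,1)$ and $H\in(\frac12,1)$. Put $p=2-2H$ and $\langle n\rangle=1+|n|$. Let $\tau$ be a recurrent renewal process from $0$ with $P(\tau_1=n)=L(n)n^{-1-\alpha}$, where $L>0$ is slowly varying. By Doney's theorem [D],
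$$u(n):=P(n\in\tau)\sim C_\alpha n^{\alpha-1}/L(n),\qquad C_\alpha=\alpha\sin(\pi\alpha)/\pi .$$

The environment $\omega$, of law $\mathbb P$, is centered, stationary and independent of $\tau$, with covariance $\gamma(n)\sim|n|^{-p}$. We assume one of the following.

* **(G)** $\omega$ is Gaussian.
* **(L)** $\omega_n=\sum_{j\in\mathbb Z}a_{n-j}\zeta_j$ with $|a_n|\le C\langle n\rangle^{-(1+p)/2}$. The $\zeta_j$ are i.i.d., centered, of variance one, and $\mathbb Ee^{t\zeta_0}<\infty$ for small $|t|$.

For a finitely supported sequence $v$, put $\omega(v)=\sum v_n\omega_n$ and $\mathcal E(v)=e^{\omega(v)}/\mathbb Ee^{\omega(v)}$, read as $0$ if the denominator is infinite. With $S=\tau\cap[1,N]$, define
$$Z_N(\beta)=E\big[\mathcal E(\beta 1_S)\big].$$
Under (G), this is the Wick-ordered partition function of [LSWZ1, SWW].

### 1.2 Best previous results

The following results all assume (G). The convergence statements use
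$$\beta_N=\hat\beta L(N)N^{1-\alpha-H}.\tag{1.1}$$

* Li, Song, Wei and Zhang [LSWZ1] proved that $Z_N(\beta_N)$ converges in law for $\alpha>\frac12$, and for $\alpha=\frac12$ when $L\asymp1$ and $\hat\beta$ is small. For $\alpha<\frac12$ they showed that the second moment diverges. They conjectured convergence whenever $\alpha+H>1$, which is the relevance condition of Weinrib and Halperin [WH].
* The same authors [LSWZ2], using the $L^1$ Skorohod integral of [QRV], constructed a positive $L^1$ solution of equation (1.3) below for $\alpha+2H>2$. They also proved uniqueness whenever a solution exists.
* Song, Wang and Wei [SWW] proved convergence to that solution for $\alpha\le\frac12$ and $\alpha+2H>2$. They list as open the rest of the region $\alpha+H>1$, non-Gaussian disorder, and the region $\alpha+H<1$.

The condition $\alpha+2H>2$ is equivalent to finiteness of the self-energy of the limiting path [LSWZ2], on which those proofs rely. We never use the self-energy of the limiting path.

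### 1.3 New results

We work on the time interval $[0,1]$. The proofs on $[0,T]$ are identical.

Let $\xi$ be the isonormal process on the Hilbert space $\mathcal H$ with inner product $(f,g)=\iint f(s)g(s')|s-s'|^{-p}\,ds\,ds'$ and norm $\|\cdot\|$. Write $\tilde f(s)=\int f(s')|s-s'|^{-p}ds'$. Put
$$c_N=L(N)N^{-\alpha},\qquad \mu_N(ds)=Nc_N1_{\{\lceil Ns\rceil\in S\}}\,ds .$$
Let $\mu$ be the random measure on $[0,1]$ whose distribution function is the inverse of the subordinator with Lévy measure $x^{-1-\alpha}dx$. For $f\in C[0,1]$, let $f_N(n)=N^{-H}f(n/N)$, $1\le n\le N$. Finally, put $S_t=\tau\cap[1,Nt]$ and
$$Z_{N,t}(F)=E\big[F(\mu_N)\,\mathcal E(\beta_N1_{S_t})\big].$$

**Theorem 1 (above the line).** *Assume $\alpha+H>1$, (G) or (L), and (1.1) with any $\hat\beta>0$. For $t\in(0,1]$ and bounded weakly continuous $F$, there is a unique $\mathcal Z_t(F)\in L^1(\sigma(\xi))$ such that*
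$$\mathbb E\big[\mathcal Z_t(F)e^{i\xi(f)}\big]=e^{-\|f\|^2/2}\,E\Big[F(\mu)\,e^{i\hat\beta\int_0^t\tilde f\,d\mu}\Big]\quad\text{for all } f\in C[0,1].\tag{1.2}$$
*The variable $\mathcal Z_t:=\mathcal Z_t(1)$ has mean one and is a.s. positive. Jointly for finitely many $t,F,f$,*
$$\big(Z_{N,t}(F),\,\omega(f_N)\big)\Rightarrow\big(\mathcal Z_t(F),\,\xi(f)\big).$$
*In particular $Z_{\lfloor Nt\rfloor}(\beta_N)\Rightarrow\mathcal Z_t$, and the polymer averages $Z_{N,t}(F)/Z_{N,t}(1)$ converge in law.*

For $\rho\in(1,2]$, put $\alpha=1-1/\rho$, and let $g$ be the transition density of the symmetric $\rho$-stable process. Consider
$$\partial_t\mathsf u=-(-\Delta)^{\rho/2}\mathsf u+\beta\,\mathsf u\,\delta_0(x)\xi(t),\qquad \mathsf u(0,\cdot)=1.\tag{1.3}$$
An *$L^1$ solution* is a measurable adapted field with $\mathsf u(t,x)\in L^1$ and $\int_0^tg(t-s,x)\mathbb E|\mathsf u(s,0)|ds<\infty$, such that
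$$\mathbb E\big[(\mathsf u(t,x)-1)\Phi\big]=\beta\int_0^tg(t-s,x)\sum_j\tilde f_j(s)\,\mathbb E\big[\mathsf u(s,0)\,\partial_j\Phi\big]\,ds\tag{1.4}$$
for all $C_b^1$ functions $\Phi=\Phi(\xi(f_1),\dots,\xi(f_n))$ with $f_j\in C[0,1]$. This is the mild Skorohod formulation of [QRV, LSWZ2], stated without fixing a basis.

**Theorem 2 (the range is optimal).** *For $\rho\in(1,2]$ and $\beta>0$, equation (1.3) has an $L^1$ solution if and only if $\alpha+H>1$. The solution is then unique and positive. If $\beta=\kappa_\alpha\hat\beta$ with $\kappa_\alpha=C_\alpha/g(1,0)$, then $\mathsf u(t,0)$ has the law of $\mathcal Z_t$.*

Theorems 1 and 2 contain the main theorem of [SWW].

**Theorem 3 (on the line).** *Assume $\alpha+H=1$, $0<\inf L\le\sup L<\infty$, and (G) or (L). Let*
$$R_N=\sum_{n,m=1}^N\gamma(n-m)u(n)u(m)\asymp\log N.$$
*Then for every $\hat\beta>0$, with $\mathcal N$ standard normal,*
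$$Z_N\big(\hat\beta/\sqrt{R_N}\big)\Rightarrow\exp\big(\hat\beta\mathcal N-\hat\beta^2/2\big).$$

By contrast, the marginal model with i.i.d. disorder has a log-normal limit only for $\hat\beta<1$ [CSZ].

For the last result, use the same norm $\|\cdot\|$ for functions on $\mathbb R$, and define
$$J(d)=\sup_{\lambda\ge0}\big\{-\lambda-d\log Ee^{-\lambda\tau_1}\big\},\qquad \Sigma=\sup\Big\{\|\phi\|:\int_{\mathbb R} J(\phi)\le1\Big\}.$$
The second supremum is over compactly supported step functions $\phi:\mathbb R\to[0,1]$.

**Theorem 4 (below the line).** *Assume $\alpha+H<1$ and (G). Then $0<\Sigma<\infty$. Put*
$$b_c=\frac{\sqrt2}{\Sigma}\ \min_{0\le z<\sqrt\alpha}\frac{1-z}{(\alpha-z^2)^H}.$$

1. *If $\limsup\beta_N(\log N)^{H-1/2}<b_c$, then $Z_N(\beta_N)\to1$ in $L^1$.*
2. *If $\liminf\beta_N(\log N)^{H-1/2}>b_c$, then $Z_N(\beta_N)\to0$ in probability.*

So in the region predicted to be irrelevant, polynomially small disorder has no effect, yet $Z_N(\beta)\to0$ for every fixed $\beta>0$. We do not treat the critical value $b_c$ itself, nor the model without Wick ordering.

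**Credit for methods.** The description (1.2) as a randomized shift follows [Sh, QRV]. Second moments restricted to good paths appear in [QRV, LSWZ1]. Here the restriction is a Hölder bound on one replica, which allows Khasminskii's lemma [K] to be applied to the other. Theorem 4 uses size-biasing and fractional moments, which are standard for pinning models (see [DGLT, LS]). Its mechanism is related to Berger's rare regions [B] and to sparse signal detection [DJ].

## 2. Tools

A prime denotes an independent replica, and $P_x$ is the law of $x+\tau$. Let $U(r)=\sum_{0\le n<r}u(n)$. It equals $1$ on $(0,1]$ and is regularly varying of index $\alpha$. We use Potter's bounds freely. Identifying sets with their indicators, put
$$Q(v,w)=\sum_{n,m}\gamma(n-m)v_nw_m,\qquad \bar Q(v,w)=\sum_{n,m}\langle n-m\rangle^{-p}|v_nw_m|,$$
$$\|v\|_*=\sup_j\sum_n\langle n-j\rangle^{-(1+p)/2}|v_n| .$$

**Lemma 2.1.** *If $\|v\|_*,\|w\|_*\le\varepsilon$ and $\varepsilon$ is small, then $\mathbb E\mathcal E(v)=1$ and*
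$$\log\mathbb Ee^{\omega(v)}=\big(\tfrac12+O(\varepsilon)\big)Q(v,v),\qquad \log\mathbb E[\mathcal E(v)\mathcal E(w)]=Q(v,w)+O(\varepsilon)\bar Q(v,w).$$

*Proof.* Under (G) there are no error terms. Under (L), $\omega(v)=\sum_j\hat v_j\zeta_j$ with $\hat v_j=\sum_na_{n-j}v_n=O(\varepsilon)$. Hence $\log\mathbb Ee^{\omega(v)}=\sum_j\Lambda(\hat v_j)$, where $\Lambda(t)=\log\mathbb Ee^{t\zeta_0}$.

Since $\Lambda''(t)=1+O(t)$, for $x,y=O(\varepsilon)$ we have $\Lambda(x)=(\frac12+O(\varepsilon))x^2$ and $\Lambda(x+y)-\Lambda(x)-\Lambda(y)=(1+O(\varepsilon))xy$. Finally, $\sum\hat v_j\hat w_j=Q(v,w)$ and $\sum_j|a_{n-j}a_{m-j}|\le C\langle n-m\rangle^{-p}$. ∎

**Lemma 2.2 (Khasminskii).** *For $V\ge0$, let $A_V=\sum_{n\in\tau}V(n)$ and $\kappa(V)=\sup_{x\in\operatorname{supp}V}E_xA_V$. Then $E_xA_V^j\le j!\,\kappa(V)^j$ for all $x$. If $\operatorname{supp}V$ is covered by $j$ disjoint intervals $B$, each with $\kappa(V1_B)\le\frac12$, then $E_xe^{A_V}\le2^j$.*

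*Proof.* Bound $A_V^j$ by $j!$ times the sum over $n_1\le\dots\le n_j$, and use the renewal property. Summing the exponential series gives $E_x\exp A_{V1_B}\le2$. Now apply the strong Markov property on entering each interval. ∎

Cut an integer interval $B$ with $|B|\le r$ into $j$ nearly equal pieces, and take $V=1_B/(2U(r/j))$. This gives
$$P_x\big(|\tau\cap B|>6jU(r/j)\big)\le2^je^{-3j}\le e^{-2j}.\tag{2.1}$$
Put $k=\lceil\log N\rceil$ and
$$G=\{\,|S\cap B|\le12kU(|B|/k)\text{ for all intervals }B\,\}.$$
By (2.1) with $j=2k$, $P(G^c)\le N^2e^{-4k}\to0$. On $G$, summing over dyadic distances gives, for $\sigma\in(\alpha,1)$, $M\ge1$ and all $n$,
$$\sum_{m\in S}\langle n-m\rangle^{-\sigma}\le Ck^{1-\sigma},\qquad\sum_{m\in S:\,|n-m|>Mk}\langle n-m\rangle^{-\sigma}\le CM^{-\sigma}U(M)\,k^{1-\sigma}.\tag{2.2}$$

## 3. Proof of Theorem 1

The hypothesis reads $2\alpha>p$. Fix $\theta$ with $p/2<\theta<\min(\alpha,p)$, and let $\|\nu\|_\theta=\sup_I|\nu(I)|/|I|^\theta$ over real intervals $I$. Let $\mathcal X$ be the Polish space of measures whose distribution function lies in the closure of the smooth functions for this Hölder norm.

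**Step 1: $\mu_N\Rightarrow\mu$ in $\mathcal X$.** The process $\tau_{\lfloor t/c_N\rfloor}/N$ converges to the stable subordinator. Inversion gives finite-dimensional convergence of $\mu_N[0,\cdot]$.

Let $\theta'<\alpha$. If $|I|\ge1/N$, Lemma 2.2 gives
$$E\mu_N(I)^j\le j!\,\big(c_NU(3N|I|)\big)^j\le C_j|I|^{j\theta'}.$$
If $|I|<1/N$, then $\mu_N(I)\le Nc_N|I|\le C|I|^{\theta'}$. Kolmogorov's criterion gives tightness in $\mathcal X$.

**Step 2: the main estimate.** We claim that for all $K,\lambda>0$,
$$\sup_N\ \sup_{S':\,\|\mu_N'\|_\theta\le K}E\exp\big(\lambda\beta_N^2\bar Q(S,S')\big)<\infty,\tag{3.1}$$
where only $S$ is averaged.

Put $D_N=c_N^{-1}N^{-\theta}$, so that $\beta_ND_N=\hat\beta N^{p/2-\theta}$. We have $|S'\cap B|\le KD_N|B|^\theta$ for every integer interval $B$. Also $u(n)\le CD_N\langle n\rangle^{\theta-1}$ for $0\le n\le N$.

Let $V(n)=\sum_{m\in S'}\langle n-m\rangle^{-p}$. If $|B|=r$, then since $\theta<p<1$,
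$$\sum_{n\in B}V(n)\le Cr\sum_{m\in S'}\big(r+\operatorname{dist}(m,B)\big)^{-p}\le CKD_N\,r\sum_{i\ge0}(2^ir)^{\theta-p}\le CKD_Nr^{1+\theta-p}.$$
Now sum over dyadic ranges of $n$ and use $2\theta>p$. For all $x$ and $1\le R\le N$,
$$\beta_N^2\sum_{0\le n<R}u(n)V(x+n)\le CK\beta_N^2D_N^2\sum_{2^i\le2R}2^{i(2\theta-p)}\le CK(R/N)^{2\theta-p}.$$
For large $N$, we can therefore cut $[1,N]$ into a number of intervals independent of $N$, each with $\kappa(\lambda\beta_N^2V1_B)\le\frac12$. Lemma 2.2 proves (3.1).

The bound on $|S'\cap B|$ also gives $\|\beta_N1_{S'}\|_*\le CKN^{p/2-\theta}\to0$.

**Step 3: second moments.** Let $\mu^t=\mu|_{[0,t]}$ and $\mathcal Q_t=\iint|s-s'|^{-p}\mu^t(ds)\mu'^t(ds')$. We have
$$\beta_N^2Q(S_t,S'_t)=\hat\beta^2\iint_{[0,\lfloor Nt\rfloor/N]^2}N^p\gamma(\lceil Ns\rceil-\lceil Ns'\rceil)\,\mu_N(ds)\mu_N'(ds').$$
The kernel is bounded by $C|s-s'|^{-p}$, and converges to $|s-s'|^{-p}$ uniformly away from the diagonal.

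The mean densities of $\mu_N$ and $\mu$ are at most $Cs^{\theta-1}$, and $(ss')^{\theta-1}|s-s'|^{-p}$ is integrable because $2\theta>p$. So a small neighbourhood of the diagonal contributes little in $L^1$, uniformly in $N$. Hence
$$\big(\mu_N,\mu'_N,\beta_N^2Q(S_t,S_t')\big)\Rightarrow\big(\mu,\mu',\hat\beta^2\mathcal Q_t\big).$$

Let $F$ be bounded and continuous on $\mathcal X$, with bounded support. Lemma 2.1 and the uniform integrability supplied by (3.1) give
$$\mathbb EZ_{N,t}(F)^2\to E\big[F(\mu)F(\mu')e^{\hat\beta^2\mathcal Q_t}\big],\tag{3.2}$$
and the last expectation converges absolutely.

For $f,f'\in C[0,1]$ we have $\|f_N\|_*=O(N^{-1/2})$. The quantities $\bar Q(f_N,f'_N)$ and, on the support of $F$, $\beta_N\bar Q(f_N,S)$ are bounded. Riemann sums and Lemma 2.1 give
$$\mathbb E[\mathcal E(f_N)\mathcal E(f'_N)]\to e^{(f,f')},\qquad\mathbb E[Z_{N,t}(F)\mathcal E(f_N)]\to E\big[F(\mu)e^{\hat\beta\mu^t(\tilde f)}\big].\tag{3.3}$$
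Lemma 2.1 also gives convergence of the moment generating function of $\omega(f_N)$. Thus $\omega(f_N)\Rightarrow\xi(f)$ and $\mathcal E(f_N)\Rightarrow e^{\xi(f)-\|f\|^2/2}$, jointly in $f$.

**Step 4: the truncated limit.** By Kac's moment formula, $E[\mu^{\otimes j}]$ has a symmetric density, equal to $\prod_iC_\alpha(s_i-s_{i-1})^{\alpha-1}$ for $0=s_0<\dots<s_j$. So the signed measure $\hat\beta^jE[F(\mu)(\mu^t)^{\otimes j}]$ has a density $\varphi_j$.

The energy of $|\varphi_j|$ is at most $\hat\beta^{2j}E[|F(\mu)F(\mu')|\mathcal Q_t^j]<\infty$. Hence $\varphi_j\in\mathcal H^{\otimes j}$, with squared norm $\hat\beta^{2j}E[F(\mu)F(\mu')\mathcal Q_t^j]$. With $\mathbf I_j$ the multiple Wiener integral, define
$$\mathcal Z_t(F)=\sum_{j\ge0}\mathbf I_j(\varphi_j)/j!\,.$$
The series converges in $L^2$, and its second moment is the limit in (3.2). For $z\in\mathbb C$,
$$\mathbb E\big[\mathcal Z_t(F)e^{z\xi(f)-z^2\|f\|^2/2}\big]=\sum_j\frac{z^j}{j!}(\varphi_j,f^{\otimes j})=E\big[F(\mu)e^{z\hat\beta\mu^t(\tilde f)}\big].\tag{3.4}$$

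Let $Y$ be a finite linear combination of variables $e^{\xi(f)-\|f\|^2/2}$, and let $Y_N$ be the same combination of the $\mathcal E(f_N)$. By (3.2)–(3.4),
$$\|Z_{N,t}(F)-Y_N\|_{L^2}\to\|\mathcal Z_t(F)-Y\|_{L^2}.$$
Such $Y$ are dense in $L^2(\sigma(\xi))$, and the $Y_N$ converge jointly with the $\omega(f_N)$. This proves the joint convergence for $F$ of bounded support.

In particular, $F\ge0$ implies $\mathcal Z_t(F)\ge0$. By linearity, $\mathbb E|\mathcal Z_t(F)|\le E|F(\mu)|$.

**Step 5: removing the truncation.** Let $F$ be bounded and continuous, and put $\chi_K(\nu)=1\wedge(K+1-\|\nu\|_\theta)_+$. By the last inequality, $\mathcal Z_t(F\chi_K)$ converges in $L^1$ as $K\to\infty$. The limit satisfies (1.2), by (3.4) with $z=i$, and (1.2) determines it. Since
$$\mathbb E|Z_{N,t}(F)-Z_{N,t}(F\chi_K)|\le\|F\|_\infty P(\|\mu_N\|_\theta>K),$$
Step 1 completes the proof of convergence.

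**Step 6: positivity.** We use a zero–one law, as in [LSWZ2]. Take an orthonormal basis $(e_j)$ of continuous functions, and identify $\xi$ with the sequence $(\xi(e_j))_j$. By (1.2), $\mathcal Z_t\,d\mathbb P$ is the law of $(\xi(e_j)+\hat\beta\mu^t(\tilde e_j))_j$.

This law is a mixture of translates of $\mathbb P$. Its null sets are therefore preserved by translations of finitely many coordinates. So $\{\mathcal Z_t=0\}$ is invariant under these translations up to $\mathbb P$-null sets, and is a.s. equal to a tail event. Since $\mathbb E\mathcal Z_t=1$, it has probability zero. ∎

## 4. Proof of Theorem 2

In this section $E_x$ refers to the stable process started at $x$, and $\ell$ is its local time at $0$.

By Fourier inversion and approximation, it suffices to test (1.4) with $\Phi=e^{i\xi(f)}$. For $w(t,x)=\mathbb E[\mathsf u(t,x)e^{i\xi(f)}]$, it reads
$$w(t,x)=e^{-\|f\|^2/2}+i\beta\int_0^tg(t-s,x)\tilde f(s)w(s,0)\,ds .$$
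Since $g(t,0)=g(1,0)t^{\alpha-1}$, the $j$-th iterate of the Volterra operator at $x=0$ has norm at most $C^j/\Gamma(j\alpha+1)$ on $L^1[0,1]$. So the equation has exactly one solution with $w(\cdot,0)\in L^1$, namely its Neumann series. Summing that series by Kac's moment formula shows that (1.4) is equivalent to
$$\mathbb E\big[\mathsf u(t,x)e^{i\xi(f)}\big]=e^{-\|f\|^2/2}\,E_x\exp\Big(i\beta\int_0^t\tilde f(t-r)\,d\ell_r\Big)\quad\text{for all }t,x,f.\tag{4.1}$$
This gives uniqueness.

**Existence for $\alpha+H>1$.** Started from $0$, the measure $\kappa_\alpha d\ell$ has the law of $\mu$. Repeat Steps 4–6 with $\hat\beta=\beta/\kappa_\alpha$ and with $\mu^t$ reflected by $s\mapsto t-s$. The resulting variable $\mathsf u(t,0)$ is $\mathcal Z_t$ evaluated on the noise reversed on $[0,t]$. It is positive and adapted, has the law of $\mathcal Z_t$, and satisfies (4.1).

By (4.1), its conditional expectation given $\xi(e_1),\dots,\xi(e_n)$ is
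$$E_0\exp\sum_{j\le n}\big(m_j\xi(e_j)-\tfrac12m_j^2\big),\qquad m_j=\beta\int_0^t\tilde e_j(t-r)\,d\ell_r .$$
This is the martingale used in [LSWZ2, SWW]. Its limit provides a jointly measurable version.

Let $T_0$ be the hitting time of $0$, and put $\mathsf u(t,x)=E_x[\mathsf u((t-T_0)_+,0)]$. This has mean one and satisfies (4.1) by the strong Markov property.

**Non-existence for $\alpha+H\le1$.** Take a continuous $f\ge0$ supported in $[0,1]$ with $\int f=1$, and put $f^\varepsilon(s)=\varepsilon^{-H}f((1-s)/\varepsilon)$. Then $\|f^\varepsilon\|=\|f\|$, and $(f^\varepsilon,f')=O(\varepsilon^{1-H})$ for continuous $f'$. Therefore, as $\varepsilon\to0$,
$$\mathbb E\big[Ye^{i\lambda\xi(f^\varepsilon)}\big]\to e^{-\lambda^2\|f\|^2/2}\,\mathbb EY$$
for $Y=e^{i\xi(f')}$, and by density for all $Y\in L^1(\sigma(\xi))$.

If a solution exists, take $Y=\mathsf u(1,0)$. Then (4.1) forces $\int_0^1\widetilde{f^\varepsilon}(1-r)\,d\ell_r\to0$ in law. But this variable is at least $\varepsilon^{H-1}\ell_\varepsilon$, which has the law of $\varepsilon^{\alpha+H-1}\ell_1\ge\ell_1>0$. This is a contradiction. ∎

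## 5. Proof of Theorem 3

Here $p=2\alpha<1$ and $u(n)\asymp\langle n\rangle^{\alpha-1}$. Comparison with integrals gives $R_N\asymp k$. It also gives, for $y\in\mathbb Z$ and $\delta\le\frac12$,
$$\sum_{n\ge0}\frac{u(n)}{\langle n-y\rangle^{2\alpha}}\le C\langle y\rangle^{-\alpha},\qquad\sum_{n\ge0:\,\langle n-y\rangle\le\delta\langle n\rangle}\frac{u(n)}{\langle n-y\rangle^{2\alpha}}\le C\delta^{1-2\alpha}\langle y\rangle^{-\alpha}.\tag{5.1}$$

**The good event.** Let
$$G_1=G\cap\Big\{\max_{0\le x\le N}\sum_{m\in S}\langle m-x\rangle^{-\alpha}\le C_1k\Big\}.$$
For fixed $x$, cut $[1,N]$ into $O(k)$ dyadic intervals $B$ around $x$. Each has $\kappa(\langle\cdot-x\rangle^{-\alpha}1_B)\le C$. Lemma 2.2, Markov's inequality and a union bound give $P(G_1)\to1$ if $C_1$ is large.

**A variance bound.** For a finitely supported real function $V$ on $\mathbb N_0$, put $m_V=\sum u(n)|V(n)|$ and $D_V=\sup\langle n\rangle^\alpha|V(n)|$. Then for every $\varepsilon>0$,
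$$\operatorname{Var}A_V\le2\varepsilon m_V^2+C_\varepsilon D_Vm_V.\tag{5.2}$$
Indeed, for $n\le n'$ the covariance of $1_{n\in\tau}$ and $1_{n'\in\tau}$ is $u(n)(u(n'-n)-u(n'))$. Choose $R$ so that $|u(n'-n)-u(n')|\le\varepsilon u(n')$ whenever $n'\ge R\langle n\rangle$. These pairs give the first term. For the other pairs, use
$$\sum_{n\le n'<R\langle n\rangle}\big(u(n'-n)+u(n')\big)|V(n')|\le2D_V\langle n\rangle^{-\alpha}U(R\langle n\rangle)\le C_RD_V .$$

**Concentration.** Fix $S'\in G_1$, $x\in[0,N]$, and a kernel $\mathsf k$ equal to $\gamma$ or to $\langle\cdot\rangle^{-2\alpha}$. Under $P_x$, consider
$$A=\sum_{n\in\tau\cap[1,N]}\ \sum_{m\in S'}\mathsf k(n-m).$$
By (5.1), the expected sum of the absolute values of its terms is at most $C_2k$. The terms with $\langle n-m\rangle\le\delta\langle n-x\rangle$ contribute at most $C\delta^{1-2\alpha}k$ in $L^1$.

On $G$ we have $|S'\cap B|\le Ck^{1-\alpha}|B|^\alpha$ for all intervals $B$. Hence the remaining terms, after translation by $x$, form a functional $A_V$ with $m_V\le C_2k$ and $D_V\le C\delta^{-\alpha}k^{1-\alpha}$. Apply (5.2), let $N\to\infty$, and then let $\varepsilon,\delta\to0$. We obtain
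$$\sup_{S'\in G_1,\ 0\le x\le N}E_x|A-E_xA|=o(k).\tag{5.3}$$

**Exponential moments of every order.** Take $\mathsf k=\langle\cdot\rangle^{-2\alpha}$. By (5.3),
$$\eta_N:=\sup_{S'\in G_1,\,x}P_x\big(A>(C_2+1)k\big)\to0.$$
By (2.2), one renewal point contributes at most $Ck^{1-2\alpha}\le k$ to $A$. Apply the strong Markov property each time the running sum has gained more than $(C_2+1)k$. This gives $P(A>j(C_2+2)k)\le\eta_N^j$. Hence, for every $\lambda$,
$$\limsup_N\ \sup_{S'\in G_1}E\exp\big(\lambda\bar Q(S,S')/k\big)<\infty.\tag{5.4}$$

**Conclusion.** Let $\beta_N=\hat\beta/\sqrt{R_N}$ and $\bar u=u1_{[1,N]}$. By (5.3) with $\mathsf k=\gamma$, we have $Q(S,S')-Q(\bar u,S')=o(k)$ in probability. The variable $Q(\bar u,S')$ has mean $R_N$, and variance $o(k^2)$ by (5.1) and (5.2). So both $\beta_N^2Q(S,S')$ and $\beta_N^2Q(\bar u,S)$ tend to $\hat\beta^2$ in probability.

On $G_1$ we have $\bar Q(\bar u,S)\le Ck$, and $\|\beta_N1_S\|_*\le Ck^{-\alpha}$ by (2.2). Also $\bar Q(\bar u,\bar u)\le Ck$ and $\|\beta_N\bar u\|_*\le C\beta_N$. Lemma 2.1 and (5.4) now give
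$$\mathbb E\Big[\big(E[1_{G_1}\mathcal E(\beta_N1_S)]-\mathcal E(\beta_N\bar u)\big)^2\Big]\to e^{\hat\beta^2}-2e^{\hat\beta^2}+e^{\hat\beta^2}=0 .$$
Removing $1_{G_1}$ costs at most $P(G_1^c)$ in $L^1$. Finally, Lemma 2.1 gives $\log\mathcal E(\beta_N\bar u)\Rightarrow\hat\beta\mathcal N-\hat\beta^2/2$. ∎

## 6. Proof of Theorem 4

Now $2\alpha<p<1$. For $\lambda\le1$ we have $-\log Ee^{-\lambda\tau_1}\ge c\lambda^{1-H}$, so $J(d)\ge cd^{1/H}$. The Hardy–Littlewood–Sobolev inequality $\|\phi\|\le C\|\phi\|_{L^{1/H}}$ gives $\Sigma<\infty$. Also $\Sigma>0$, because $J(0)=0$ and $J(1)=-\log P(\tau_1=1)<\infty$.

For $\beta'<\beta$, splitting the Gaussian field into two independent parts realizes $Z_N(\beta')$ as a conditional expectation of $Z_N(\beta)$. So $\mathbb E|Z_N-1|=2-2\mathbb E[Z_N\wedge1]$ is nondecreasing in $\beta$. It therefore suffices to treat $\beta=bk^{1/2-H}$ with fixed $b>0$, $b\ne b_c$.

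Put
$$\mathcal I(y)=\Big(\frac{|y|}{b\Sigma}\Big)^{1/H},\qquad\Theta(\psi)=\min_{y\in\mathbb R}\Big\{\mathcal I(y)+\frac{(\psi-y)^2}2\Big\},\qquad a=\Theta(\sqrt2)\in(0,1].$$
The substitution $y=\sqrt2(1-z)$ shows that $a>\alpha$ if $b<b_c$, and $a<\alpha$ if $b>b_c$.

The function $\Theta$ is even, convex and vanishes only at $0$. Since $1/H<2$, the ratio $\Theta(\psi)/\psi^2$ is nonincreasing in $|\psi|$. Hence
$$\Theta(\psi)\le a\quad\Longrightarrow\quad|\psi|\le\sqrt2\ \text{ and }\ \psi^2/2\le\Theta(\psi)/a.\tag{6.1}$$

We use the size-biased law $d\tilde P=\mathcal E(\beta1_S)\,dP\,d\mathbb P$. Its $\omega$-marginal is $Z_N\,d\mathbb P$. Under $\tilde P$, the field $\omega^0_n=\omega_n-\beta\sum_{m\in S}\gamma(n-m)$ has law $\mathbb P$ and is independent of $\tau$.

### 6.1 Large deviations at scale $k$

For $d\in[0,1]$, as $r\to\infty$,
$$\sup_xP_x\big(|\tau\cap(0,r]|\ge dr\big)\le e^{-rJ(d)+o(r)},\qquad P\big(|\tau\cap(0,r]|\ge dr,\ r\in\tau\big)\ge e^{-rJ(d)-o(r)}.\tag{6.2}$$
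The first bound is Chernoff's. For the second, apply Cramér's theorem to $\{\tau_{\lceil dr\rceil}<r\}$, and add one jump to $r$ at polynomial cost. The cases $d=0,1$ are immediate.

We also use *coarse-graining*. Fix $M$ and a partition of $(0,M]$ into intervals. To a sequence $v:(0,Mk]\to[0,1]$, associate the step function $\phi_v$ whose value on a piece $I$ is the average of $v$ over $kI$. Then
$$k^{-2H}Q(v,w)-(\phi_v,\phi_w)\to0\tag{6.3}$$
uniformly in $v,w$, as $N\to\infty$ and then the mesh tends to $0$. This holds because $|s-s'|^{-p}$ is integrable, and uniformly continuous away from the diagonal. The same is true with $|\gamma|$ in place of $\gamma$.

For a finite set $D$, put $\bar y(D)=bk^{-H}\big(\sum_{n,m\in D}|\gamma(n-m)|\big)^{1/2}$.

**Lemma 6.1.** *Fix $M',A<\infty$ and $0<\sigma<1-\alpha$. Let $W_1<\dots<W_n$ be disjoint intervals in $[1,N]$ of length at most $M'k$. Put $w_0=0$, $w_i=\min W_i$ and $d_i=\langle w_i-w_{i-1}\rangle$. Then*
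$$E\prod_{i=1}^n1_{\{\tau\cap W_i\neq\emptyset\}}\,e^{k[\mathcal I(\bar y(\tau\cap W_i))\wedge A]}\le\prod_{i=1}^ne^{o(k)}d_i^{-\sigma},$$
*where $o(k)$ does not depend on $n$ or on the intervals.*

*Proof.* Dilating a profile $\phi$ by $\lambda$ multiplies $\|\phi\|$ by $\lambda^H$ and $\int J(\phi)$ by $\lambda$. Hence $\mathcal I(b\|\phi\|)\le\int J(\phi)$.

Consider one interval $W$. Since $\bar y$ is monotone, we may enlarge it to length $M'k$. Coarse-grain $\tau\cap W$ and round the densities down to a fine grid. There are finitely many resulting profiles $\phi$. By (6.2) and the Markov property, each has probability at most $e^{-k\int J(\phi)+o(k)}$. With (6.3), letting the mesh and the grid size tend to zero, we obtain
$$\sup_{x,W}E_x\,e^{k[\mathcal I(\bar y(\tau\cap W))\wedge A]}\le e^{o(k)}.\tag{6.4}$$

For nonempty $D\subset W$, let $\pi(D)$ be the product of the inter-arrival probabilities of its gaps. Then
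$$\pi(D)\le\frac{P_{\min D}(\tau\cap W=D)}{P(\tau_1>M'k)}\le Ck\,P_{\min D}(\tau\cap W=D).$$
With $D_0=\{0\}$, we also have
$$P(\tau\cap W_i=D_i\text{ for all }i)\le\prod_iu(\min D_i-\max D_{i-1})\,\pi(D_i)\le\prod_iCk\,d_i^{-\sigma}\pi(D_i).$$
Sum over the $D_i$, using (6.4) for each of the at most $M'k$ values of $\min D_i$. ∎

### 6.2 The case $b>b_c$

Here $a<\alpha$. Choose $y,z>0$ with $y+z>\sqrt2$ and $\mathcal I(y)+z^2/2<\alpha$. By dilating a near-maximizer for $\Sigma$, we find a step function $\phi$, supported in some $(0,M]$, with
$$b\|\phi\|=y,\qquad j:=\int J(\phi)<\alpha-z^2/2.$$
Fix $\varepsilon>0$ with $y+z-\varepsilon>\sqrt2$ and $\alpha-j-2\varepsilon>z^2/2$.

Let $v_x(n)=\phi((n-x)/k)$ and $T_x(\omega)=\omega(v_x)/Q(v_x,v_x)^{1/2}$. By a union bound, the event
$$\mathcal B=\Big\{\max_{0\le x\le N}T_x\le\sqrt{2k}\Big\}$$
satisfies $\mathbb P(\mathcal B)\to1$.

Refine the steps of $\phi$ into a fine partition. Call $x\in\tau$ *rich* if, for each piece $I$, the density of $\tau$ in $x+kI$ is at least the value of $\phi$ on $I$. Since $\gamma$ is negative at only finitely many lags, points outside $(x,x+Mk]$ lower $Q(v_x,S)$ by at most $Ck$. So by (6.3), for a fine enough partition and large $N$, every rich $x\le N/2$ satisfies
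$$T_x(\omega)\ge T_x(\omega^0)+(y-\varepsilon)\sqrt k .$$

With high probability, the points $\tau_{ik^2}$, $0\le i<N^{\alpha-\varepsilon}$, all lie below $N/2$. They are rich independently, since these events depend on disjoint sets of increments. By (6.2), each is rich with probability at least $N^{-j-o(1)}$. So with high probability at least $N^{\alpha-j-2\varepsilon}$ of them are rich.

These points are $k^2$-separated. Given $\tau$, the corresponding standard Gaussians $T_x(\omega^0)$ therefore have correlations $O(k^{-p})$. By Slepian's lemma, their maximum exceeds $z\sqrt k$ with high probability.

Hence $\mathbb E[Z_N1_{\mathcal B}]=\tilde P(\mathcal B)\to0$, and $Z_N\to0$ in probability. ∎

### 6.3 Interactions outside dense regions

Call the intervals $(ik,(i+1)k]$ *cells*. A cell is *dense* if it contains at least $\delta k$ points of $S$. For an integer $M$, put
$$\mathcal R=\beta^2\sum_{n\in S,\,m\in S'}|\gamma(n-m)|\,1\{n\text{ is not in a dense cell, or }|n-m|>Mk\}.$$
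Since $2\alpha<p$, the sum $\sum_{n,m}u(n)u(m)\langle n-m\rangle^{-p}$ is finite. So $E\mathcal R\le C\beta^2\to0$.

**Lemma 6.2.** *For every $\lambda>0$ there are $\delta>0$ and $M_0$ such that $E[1_{G\times G}e^{\lambda\mathcal R}]\le2$ for all $M\ge M_0$ and large $N$.*

*Proof.* We use the Orlicz norm $\|X\|_{\exp}=\inf\{c:Ee^{|X|/c}\le2\}$.

*One scale.* Partition $\mathbb Z$ into blocks of length $r$, and let $\mathcal C$ be the set of blocks met by both $\tau$ and $\tau'$. Let $q_d$ be the maximal probability, starting in a block, of meeting the $d$-th next block. Counting expected visits to that block and the following one gives $q_dU(r)\le Cr\,u(dr)$ for $d\ge2$. Since $\alpha<\frac12$, it follows that $\sum_dq_d^2\le C$ uniformly in $r$. As in Lemma 2.2, $E|\mathcal C|^j\le j!(\sum_dq_d^2)^j$. So $\||\mathcal C|\|_{\exp}\le C$.

For $1\le j\le r$, put
$$s_{r,j}=jU(r/j)^2,\qquad Y_B^{(j)}=|\tau\cap B|\wedge12jU(r/j).$$
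Since $2\alpha<1$, there is $c>0$ with $s_{r,i}\le C(i/j)^cs_{r,j}$ for $i\le j\le r$. We deduce that
$$P_x\big((Y_B^{(j)})^2>Ci\,s_{r,j}\big)\le e^{-2i}\quad\text{for all }i\ge1.$$
For $i\le j$ this is (2.1), and for $i>j$ the event is empty. Thus $E_x\exp(c'(Y_B^{(j)})^2/s_{r,j})\le2$ for some $c'>0$.

Condition on $\tau'$, and apply the strong Markov property whenever $\tau$ enters a block met by $\tau'$. This gives
$$E\Big[2^{-|\mathcal C|}\exp\Big(c'\sum_{B\in\mathcal C}(Y_B^{(j)})^2/s_{r,j}\Big)\Big]\le1.$$
Together with the bound on $|\mathcal C|$, it yields $\|\sum_{B\in\mathcal C}(Y_B^{(j)})^2\|_{\exp}\le Cs_{r,j}$. By Cauchy–Schwarz,
$$\Big\|\sum_BY_B^{(j)}\,Y_B'^{(j')}\Big\|_{\exp}\le C\sqrt{s_{r,j}\,s_{r,j'}}.\tag{6.5}$$

*Summing the scales.* For each $r=2,4,8,\dots$, take two such partitions, offset by $r/2$. Then $|\gamma(n-m)|$ is at most $C$ times the sum of $r^{-p}$ over those partitions in which $n$ and $m$ share a block.

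On $G$ we have $|S\cap B|\le Y_B^{(k\wedge r)}$. So by (6.5), scale $r$ contributes to $\|1_{G\times G}\mathcal R\|_{\exp}$ at most
$$C\beta^2r^{-p}s_{r,k\wedge r}=Cb^2(r/k)^{-p}\,(1\wedge r/k)\,U(r/k)^2 .$$
Since $2\alpha<p<1$, the scales outside $[k/M_0,M_0k]$ contribute at most $1/(2\lambda)$ in total, if $M_0$ is large.

At the remaining scales, points in a common block are within distance $Mk$. So only points of $S$ in non-dense cells count. A block contains at most $j=\lceil(M_0+2)\delta k\rceil$ of them, and $j\le r$ for small $\delta$ and large $N$. Apply (6.5) with this $j$ and $j'=k\wedge r$, using $s_{r,j}\le Cr(j/r)^c$. These scales contribute at most $C(M_0)\delta^{c/2}$, which is below $1/(2\lambda)$ for small $\delta$. ∎

### 6.4 The case $b<b_c$

**Parameters.** Here $a>\alpha$, and $\alpha<\frac12$. Choose $s\in(0,1)$ slightly above $\alpha/(1-\alpha)$. Then choose $\sigma$ slightly below $1-\alpha$ and $q$ slightly above $1$, so that
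$$1-\sigma<a,\qquad\sigma(1+s)>q,\qquad\vartheta:=1-s(q/a-1)>0.\tag{6.6}$$
Let $q'=q/(q-1)$, and take $\delta,M_0$ from Lemma 6.2 with $\lambda=q'$. We will choose $\varepsilon\le\frac14$ small depending on $\delta$, and then $M\ge M_0$ large. Constants $c,C$ below do not depend on $\delta,\varepsilon,M$.

**Windows.** Suppose $S\in G$. Enlarge each dense cell by $M$ cells on both sides. The connected components of the union, intersected with $[1,N]$, are the *windows* of $S$.

A component made of $n$ cells contains at least $n/(2M+1)$ dense cells. So $n\delta/(2M+1)\le12U(n)$. Hence all windows have length at most $M'k$, for some $M'=M'(\delta,M)$.

For a window $W$, let $S_W$ be the set of points of $S$ in its dense cells. Define
$$h_W=\beta1_{S_W},\qquad y_W=\sqrt{Q(h_W,h_W)/k},\qquad\eta_W=\frac{\omega^0(h_W)}{ky_W},\qquad c_W=\mathcal I(y_W)+\frac{\eta_W^2}2 .$$
Given $\tau$, the variable $\sqrt k\,\eta_W$ is standard normal. Also $y_W\le\bar y(\tau\cap W)$.

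We have $\gamma(n)\ge c\langle n\rangle^{-p}$ outside finitely many lags. Counting pairs in the same cell gives $Q(S_W,S_W)\ge(c\delta k^{1-p}-C)|S_W|$. So for large $N$,
$$ky_W^2\ge c\delta|S_W|\ge c\delta^2k,\qquad\text{and hence}\qquad c_W\ge c_0(\delta)>0.\tag{6.7}$$

By (2.2) and (6.7), if $M$ is large then every $S'\in G$, including $S'=S$, satisfies
$$\beta^2\sum_{n\in S_W}\ \sum_{m\in S'\setminus W}|\gamma(n-m)|\le CM^{-p}U(M)|S_W|\le\tfrac\varepsilon2\,ky_W^2.\tag{6.8}$$
Let $\Gamma$ be the correlation matrix of any subfamily of the $\eta_W$, given $\tau$. By (6.8) and Schur's test with weights $y_W$, the operator norm of $\Gamma-\mathrm{Id}$ is at most $\varepsilon/2$. Therefore
$$\|\Gamma^{-1}-\mathrm{Id}\|_{\rm op}\le\varepsilon.\tag{6.9}$$

**A typical event.** Let $\mathcal T=G\cap\{c_W\le a\text{ for all windows }W\}$. The Gaussian tail bound gives
$$\tilde P(c_W>a\mid\tau)\le2e^{-ka}e^{k[\mathcal I(y_W)\wedge a]}.$$
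Sum over all intervals of length at most $M'k$, using Lemma 6.1 with $n=1$. By (6.6),
$$\tilde P(\mathcal T^c)\le P(G^c)+N^{1-\sigma-a+o(1)}\to0.\tag{6.10}$$

**Decomposition.** Put $h'=\beta1_{S'}$ and $Z^G=E'[1_{\{S'\in G\}}\mathcal E(h')]$. Under $\tilde P$,
$$\mathcal E(h')=\exp\big(\beta^2Q(S,S')+\omega^0(h')-\tfrac12Q(h',h')\big).$$
Write $Z^G=\sum_{\mathcal J}Z_{\mathcal J}$, according to the set $\mathcal J$ of windows of $S$ that $S'$ meets. On the event defining $Z_{\mathcal J}$,
$$\beta^2Q(S,S')\le\sum_{W\in\mathcal J}Q(h_W,h')+\mathcal R .$$
Since $\mathcal R\to0$ in probability and $q'>1$, Lemma 6.2 gives
$$\tilde E[1_GZ_\emptyset]\le E[1_{G\times G}e^{\mathcal R}]\to1.\tag{6.11}$$

**Nonempty $\mathcal J$.** Fix deterministic intervals $\mathcal J=(W_1<\dots<W_n)$ as in Lemma 6.1, and write $h_i,y_i,\eta_i,c_i$ for the quantities attached to $W_i$. Let $\mathcal A$ be the event that $S\in G$, each $W_i$ is a window, and each $c_i\le a$. It is determined by $\tau$ and $\eta=(\eta_i)_{i\le n}$.

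Put $z_i=Q(h_i,h')/(ky_i)$, so that $\sum_iQ(h_i,h')=k\sum_iy_iz_i$. Given $\tau$ and $\eta$, the conditional mean of $e^{\omega^0(h')-Q(h',h')/2}$ is
$$\exp\big(k\,z^T\Gamma^{-1}\eta-\tfrac k2\,z^T\Gamma^{-1}z\big).$$
Let $\psi_i=y_i+\eta_i$ and $e_i=z_i\psi_i-\frac12z_i^2+\varepsilon(z_i^2+\eta_i^2)$. By (6.9), on $\mathcal A$,
$$\tilde E[Z_{\mathcal J}\mid\tau,\eta]\le E'\Big[1_{\{S'\in G\}}\,e^{\mathcal R}\prod_i1_{\{S'\cap W_i\ne\emptyset\}}e^{ke_i}\Big].\tag{6.12}$$

We next bound $e_i$ on $\mathcal A$. Since $\Theta(\psi_i)\le c_i\le a$, the implication (6.1) applies. Also $\eta_i^2\le2$ and $y_i\le b\Sigma$. If $e_i>0$, these bounds force $|z_i|\le6$. In that case (6.1) gives both
$$e_i\le\tfrac12\psi_i^2+C\varepsilon\le c_i/a+C\varepsilon$$
and
$$e_i\le\mathcal I(z_i)+\tfrac12\psi_i^2-\Theta(\psi_i)+C\varepsilon\le\mathcal I(z_i)+(1/a-1)c_i+C\varepsilon .$$
By Cauchy–Schwarz and (6.8), $|z_i|\le\bar y(S'\cap W_i)+\varepsilon y_i$. Add $q-1$ times the first bound to the second, and use that $\mathcal I$ is locally Lipschitz:
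$$qe_i\le\big[\mathcal I(\bar y(S'\cap W_i))\wedge\mathcal I(6)\big]+(q/a-1)c_i+C\varepsilon .$$
This holds trivially if $e_i\le0$.

By Hölder's inequality and Lemma 6.1 for $\tau'$, the right side of (6.12) is at most $X^{1/q}D^{1/q'}$, where
$$X=\prod_id_i^{-\sigma}e^{k[(q/a-1)c_i+C\varepsilon+o(1)]},\qquad D=E'\big[1_{\{S'\in G\}}e^{q'\mathcal R}\big].$$
Lemma 6.2 gives $E[1_GD^s]\le2$. Conditional Jensen and a second use of Hölder's inequality therefore give
$$\tilde E[1_{\mathcal A}Z_{\mathcal J}^s]\le2\,\tilde E[1_{\mathcal A}X^s]^{1/q}.$$

By (6.6) and (6.7), $s(q/a-1)c_i\le c_i-\vartheta c_0$. By (6.9), the density of $\eta$ given $\tau$ is at most $\prod_i\sqrt k\,e^{-k(1-\varepsilon)\eta_i^2/2}$. Integrate over $|\eta_i|\le\sqrt2$, and then apply Lemma 6.1 to $\tau$:
$$\begin{aligned}\tilde E[1_{\mathcal A}X^s]&\le E\prod_i1_{\{\tau\cap W_i\ne\emptyset\}}\,d_i^{-\sigma s}\,e^{k[\mathcal I(\bar y(\tau\cap W_i))\wedge1]}\,e^{-k[\vartheta c_0-C\varepsilon-o(1)]}\\&\le\prod_id_i^{-\sigma(1+s)}e^{-k\vartheta c_0/2}.\end{aligned}$$
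The last step holds for large $N$, once $\varepsilon$ is chosen with $C\varepsilon<\vartheta c_0/4$.

Each $W_i$ is specified by $d_i$ and its length, and $\sigma(1+s)/q>1$. Hence
$$\tilde E\Big[1_{\mathcal T}\sum_{\mathcal J\ne\emptyset}Z_{\mathcal J}^s\Big]\le2\sum_{n\ge1}\big(CM'k\,e^{-k\vartheta c_0/(2q)}\big)^n\to0.\tag{6.13}$$

**Conclusion.** Fix $A\ge1$. Since $x\wedge A\le Ax^s$, the bounds (6.10), (6.11) and (6.13) give
$$\mathbb E\big[Z^G(Z^G\wedge A)\big]\le\tilde E[Z^G\wedge A]\le1+o(1).$$
It follows that $\mathbb E(Z^G-A)_+\le1/A+o(1)$ and $\mathbb E(Z^G\wedge A)^2\le1+o(1)$. As $\mathbb EZ^G=P(G)\to1$, we obtain
$$\mathbb E\big(Z^G\wedge A-1\big)^2\le2/A+o(1).$$
Letting $A\to\infty$ shows that $Z^G\to1$ in $L^1$. Finally, $\mathbb E|Z_N-Z^G|=P(G^c)\to0$. ∎
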